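\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

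\title{Counting the characters of free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of irreducible characters of each degree of the free nilpotent groups of arbitrary class $c$ and rank over finite fields of characteristic $p>c$, and over the quotients of length two of the corresponding discrete valuation rings. These numbers are explicit polynomials in the residue field cardinality. Over the valuation rings themselves we extend a formula of Stasinski and Voll from class two to all classes, by enumerating central characters according to minimal degree. In class three we compute the whole representation zeta function.

The proofs rest on a reduction to smaller free nilpotent Lie algebras, whose generators carry weights. It is obtained by splitting a graded Poisson algebra and linearising the transverse factor.
\end{abstract}

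\maketitle

\section{Introduction}

Generating functions for the representations of nilpotent groups are, in favourable cases, built from classical combinatorial polynomials. Stasinski and Voll \cite{SV1} found such formulae for three families of groups of class two, and related them to statistics on the hyperoctahedral groups. The identity that they conjectured and studied in \cite{SV2} has since been proved in \cite{BC,La}. One of their three families consists of the free nilpotent groups of class two. Here we treat free nilpotent groups of every class.

Fix integers $c,d\geq2$. Let $\oo$ be a compact discrete valuation ring, of any characteristic, with maximal ideal $\pp=\pi\oo$ and residue field $\Fq$ of characteristic $p>c$. If $R$ is $\oo$ or a quotient of $\oo$, the Hausdorff series turns the free nilpotent $R$-Lie algebra of class $c$ on $d$ generators into a group $F_{c,d}(R)$. For instance, $F_{c,d}(\mathbb F_p)$ is the relatively free $d$-generator group of class $c$ and exponent $p$, and $F_{c,d}(\Z_p)$ is the free nilpotent pro-$p$ group.

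For a finite group $G$ we write $\zeta_G(s)=\sum\theta(1)^{-s}$, summed over the irreducible complex characters $\theta$. The \emph{representation zeta function} $\zeta^{\tw}_{c,d}(s)$ is the corresponding sum over the continuous irreducible characters of $F_{c,d}(\oo)$, taken up to multiplication by linear characters. We also consider
\[
\zeta^{\cen}_{c,d}(s)=\sum_\psi m(\psi)^{-s}.
\]
Here $\psi$ runs over the continuous characters of the centre of $F_{c,d}(\oo)$, which is the last non-trivial term of the lower central series, and $m(\psi)$ is the least degree of an irreducible character lying over $\psi$. In class two, $\zeta^{\cen}_{2,d}=\zeta^{\tw}_{2,d}$.

Our formulae require some notation. We write $[n]=\{1,\dots,n\}$, and $\binom ab_X$ for the Gaussian polynomial. Given $\bn=(n_1,\dots,n_c)\in\N_0^c$, put $|\bn|=\sum n_i$ and $\bn^-=(n_1,\dots,n_{c-1})$, and let
\[
\gamma_i(\bn)=\text{the coefficient of $t^i$ in }\prod_{j<i}(1-t^j)^{n_j}.
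\]
We call $\bn$ a \emph{profile} if $\gamma_i(\bn)\leq n_i$ for all $i\in[c]$. The \emph{Witt profile} $\bw$ is defined by $w_1=d$ and $w_i=\gamma_i(\bw)$ for $1<i\leq c$. For profiles of equal length we set $\rho(\bn,\bk)=(|\bn|-|\bk|)/2$. We write $\bk\preceq\bn$ if $\rho(\bn,\bk)\in\Z$, $k_c=n_c$ and
\[
n_i-k_i=n_{c-i}-k_{c-i}\geq0\quad\text{for all }i\in[c-1].
\]
In this situation, with $h=\lfloor c/2\rfloor$, we define
\begin{equation}\label{eq:g}
g_{\bn,\bk}(X)=\sum_{\bu}X^{e(\bu)}\prod_{i=1}^h(-1)^{u_i-k_i}X^{\binom{u_i-k_i}{2}}
\binom{n_i-\gamma_i(\bu)}{n_i-u_i}_{\!X}\binom{u_i-\gamma_i(\bu)}{u_i-k_i}_{\!X}.
\end{equation}
The sum is over the $\bu\in\N_0^h$ with $\gamma_i(\bu)\leq k_i\leq u_i\leq n_i$ for all $i\in[h]$, and
\[
e(\bu)=n_c-\gamma_c(\tilde\bu)+\begin{cases}\binom{n_h-u_h}{2}&\text{if $c$ is even,}\\0&\text{if $c$ is odd,}\end{cases}
\qquad
\tilde u_i=\begin{cases}u_i&\text{if }i<c/2,\\n_i&\text{if }i\geq c/2.\end{cases}
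\]
Finally we define $z_{\bn,\bj}\in\Z[X]$, for profiles $\bn,\bj$ of equal length, by induction on the length. For the empty profiles $z=1$. In length $c\geq1$ we put $z_{\bn,\bj}=0$ if $j_c\neq n_c$, and otherwise
\begin{equation}\label{eq:z}
z_{\bn,\bj}=\sum_{\bk\preceq\bn}g_{\bn,\bk}\,z_{\bk^-,\,\bj^-}.
\end{equation}

\begin{thm}\label{thm:main}
The following formulae hold, with $\bi$, $\bj$ and $\bk^{(r)}$ ranging over profiles of length $c$.
\begin{enumerate}
\item For all $c$ and $d$,
\[
\zeta_{F_{c,d}(\Fq)}(s)=\sum_{\bj}z_{\bw,\bj}(q)\,q^{-\rho(\bw,\bj)s}.
\]
\item For all $c$ and $d$,
\[
\zeta_{F_{c,d}(\oo/\pp^2)}(s)=\sum_{\bi,\bj}z_{\bw,\bj}(q)\,z_{\bj,\bi}(q)\,q^{-(2\rho(\bw,\bj)+\rho(\bj,\bi))s}.
\]
\item For all $c$ and $d$,
\[
\zeta^{\cen}_{c,d}(s)=\sum_{l\geq0}\ \sum_{\bw=\bk^{(0)}\succ\dots\succ\bk^{(l)}}\ \prod_{r=1}^l
\frac{g_{\bk^{(r-1)},\bk^{(r)}}(q)\,q^{-\rho(\bw,\bk^{(r)})s}}{1-q^{\,w_c-\gamma_c(\bk^{(r)})-\rho(\bw,\bk^{(r)})s}}.
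\]
\item For $c=3$ and all $d$ we have $\zeta^{\tw}_{3,d}(s)=\zeta^{\tw}_{2,d}(s)\,\zeta^{\cen}_{3,d}(s-d+2)$, and
\[
\zeta^{\cen}_{3,d}(s)=\prod_{r=1}^d\frac{1-q^{r-1-s}}{1-q^{a_r-rs}}\cdot\sum_{\sigma\in S_d}q^{-\ell(\sigma)}\prod_{r\in D(\sigma)}q^{a_r-rs}.
\]
Here $a_r=r(d-r)+d\binom{r+1}{2}-\binom{r+2}{3}$, and $\ell$ and $D$ denote Coxeter length and descent set.
\end{enumerate}
\end{thm}

In particular, for all $c$, $d$ and $k$, the number of irreducible characters of degree $q^k$ of $F_{c,d}(\Fq)$ is given by one polynomial in $q$ with integer coefficients, valid whenever $p>c$. The same holds for $F_{c,d}(\oo/\pp^2)$. This is the analogue, for free nilpotent groups, of the statement conjectured by Lehrer \cite{Le} for the unitriangular groups.

The four parts are proved as Propositions~\ref{pro:field}, \ref{pro:two}, \ref{pro:central} and~\ref{pro:three}. By the orbit method, we have to find the distribution of the ranks of a large alternating matrix of linear forms. We do not study its minors. Instead we fix a central character and regard the matrix as a Poisson structure on an affine space. A graded version of Weinstein's splitting theorem \cite{We} removes a symplectic factor. The remaining factor is in general not linear in the given coordinates. Its linear part, however, comes from a subalgebra of a free Lie algebra, and this subalgebra is again free. This allows us to linearise the factor and so to lower the class by one; see Proposition~\ref{pro:split}. Over $\oo$ the same reduction gives a recursion of the kind found in Igusa's stationary phase formula \cite[Section~10.2]{Ig}.

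The closest earlier results are the following. For $c=2$, part (3) is the additive formula for groups of type $F$ in \cite[Theorem~C]{SV1}, and $\zeta^{\tw}_{2,d}$ is written as a product in \cite[Theorem~B]{SV1}. Ito and Mann \cite{IM} and O'Brien and Voll \cite{OV} enumerated the conjugacy classes of the relatively free groups above. They enumerated the characters by degree only in class two and in a few cases of small class and rank. To our knowledge, even the polynomiality in (1) was unknown in general. The function $\zeta^{\tw}_{3,2}$ appears in \cite{Ro}, and the class numbers of the groups $F_{3,d}(\oo/\pp^r)$ were found in \cite{CR}. Freeness alone does not guarantee polynomial behaviour. Grunewald, Segal and Smith \cite{GSS} conjectured it for the numbers of normal subgroups of free nilpotent groups, and du Sautoy and Lee \cite{dSL} have recently disproved their conjecture.

We do not decide whether $\zeta^{\tw}_{c,d}(s)$ is a rational function in $q$ and $q^{-s}$ when $c\geq4$; see Remark~\ref{rem:open}.

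\section{Free Lie algebras, radicals and Poisson algebras}

\subsection{Free algebras and the orbit method}
In this section and the next we allow $c=1$.

\begin{defn}
A graded Lie algebra $L=L_1\oplus\dots\oplus L_c$ over a commutative ring $R$ is \emph{$c$-free} if it is the quotient of a free Lie algebra, on finitely many generators with degrees in $[c]$, by its part of degree greater than $c$.
\end{defn}

The $L_i$ are free $R$-modules. If $L_i$ has rank $n_i$ and there are $m_i$ generators of degree $i$, then the Poincar\'e--Birkhoff--Witt theorem gives
\[
\prod_i(1-t^i)^{n_i}\equiv1-\sum_im_it^i \pmod{t^{c+1}}.
\]
Hence $m_i=n_i-\gamma_i(\bn)$, and $[L,L]_i$ is a direct summand of $L_i$ of rank $\gamma_i(\bn)$. Thus $\bn$ is a profile, and each profile belongs to a unique $c$-free algebra, up to isomorphism. The Lie algebra of $F_{c,d}(R)$ is the one with the Witt profile.

We filter $L$ by the ideals $L_{\geq i}$. Let $A$ be a filtered Lie algebra with $A_{\geq c+1}=0$. A homomorphism $L\to A$ may then be defined by sending each generator of degree $i$ to an arbitrary element of $A_{\geq i}$.

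\begin{lem}\label{lem:sub}
Let $L$ be $c$-free over a field. Every graded subalgebra of $L$ is $c$-free. Every subalgebra $M$ of $L$ is isomorphic, as a filtered algebra, to the $c$-free algebra $\gr M$.
\end{lem}

\begin{proof}
By the Shirshov--Witt theorem, a subalgebra of a free Lie algebra over a field is free \cite[Theorem~2.5]{Re}. If it is positively graded, then any homogeneous basis of a complement of its derived algebra generates it freely. Apply this to the preimage of a graded subalgebra of $L$ in the free Lie algebra, and truncate. For general $M$, lift free generators of $\gr M\subseteq L$ to $M$. The resulting homomorphism $\gr M\to M$ induces the identity on associated graded algebras.
\end{proof}

By the profile of $M$ we mean that of $\gr M$.

We use the orbit method in the following form; see \cite{GS} or \cite{OV}. Let $L$ be a finite nilpotent Lie ring of $p$-power order and class less than $p$. The irreducible characters of $\exp L$ correspond bijectively to the coadjoint orbits $\Omega$ in the Pontryagin dual $\widehat L$, via
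\[
\theta_\Omega(\exp x)=|\Omega|^{-1/2}\sum_{\omega\in\Omega}\omega(x).
\]
The orbit of $\omega$ has $|L:\Rad\omega|$ elements, where $\Rad\omega$ is the subring $\{x\in L\mid\omega([x,L])=1\}$. Therefore
\begin{equation}\label{eq:orbit}
\zeta_{\exp L}(s)=\sum_{\omega\in\widehat L}|L:\Rad\omega|^{-1-s/2}.
\end{equation}
If $L$ is free over $\oo/\pp^r$, a primitive additive character of this ring identifies $\widehat L$ with the dual module $L^*$. Then $\Rad\omega$ is the radical of the alternating form $B_\omega(x,y)=\omega([x,y])$. Continuous characters of groups over $\oo$ are covered by passing to finite quotients.

\subsection{Radicals of central functionals}
Let $L$ be $c$-free of profile $\bn$ over a field, and let $\chi\in L_c^*$. We extend $\chi$ by zero on $L_{<c}$ and write $\fr(\chi)$ for the radical of $B_\chi$. This is a graded subalgebra containing $L_c$, with
\[
\fr(\chi)_i=\{x\in L_i\mid\chi([x,L_{c-i}])=0\}\qquad\text{for }i<c.
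\]
The form $B_\chi$ is alternating and pairs $L_i$ with $L_{c-i}$. So the profile $\bk$ of $\fr(\chi)$ satisfies $\bk\preceq\bn$, and it is determined by $k_1,\dots,k_h$.

\begin{lem}\label{lem:count}
Let $L$ be $c$-free of profile $\bn$ over $\Fq$, and let $\bk\preceq\bn$. Then exactly $g_{\bn,\bk}(q)$ functionals $\chi\in L_c^*$ have a radical of profile $\bk$.
\end{lem}

\begin{proof}
Put $M=L/L_{>h}$, an $h$-free algebra, and let $\fr\subseteq M$ denote the image of $\fr(\chi)$.

We first count the graded subalgebras $\fu\subseteq M$ of a given profile $\bu$. Choose $\fu_1,\fu_2,\dots$ in turn. The only condition on $\fu_i$ is that it contain $[\fu,\fu]_i$, which has dimension $\gamma_i(\bu)$ by Lemma~\ref{lem:sub}. The number of such subalgebras is therefore
\begin{equation}\label{eq:sub}
\prod_{i=1}^h\binom{n_i-\gamma_i(\bu)}{n_i-u_i}_{\!q}.
\end{equation}

Next we show that, for each of them,
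\begin{equation}\label{eq:closed}
\#\{\chi\in L_c^*\mid\fu\subseteq\fr\}=q^{e(\bu)}.
\end{equation}
The condition says that $\chi$ vanishes on $J=\sum_{i\leq h}[\fu_i,L_{c-i}]$. Let $\tilde\fu\subseteq L$ be the graded subalgebra with components $\fu_i$ for $i<c/2$ and $L_i$ for $i\geq c/2$. It is $c$-free of profile $\tilde\bu$. If $c$ is odd then $J=[\tilde\fu,\tilde\fu]_c$, which has dimension $\gamma_c(\tilde\bu)$, and \eqref{eq:closed} follows.

If $c=2h$, put $Q=L_h/\fu_h$. The bracket maps $\bigwedge^2Q$ onto $[\tilde\fu,\tilde\fu]_c/J$. Since $\fu_h$ contains $[\tilde\fu,\tilde\fu]_h$ and $\tilde\fu$ is $c$-free, the projection $L_h\to Q$ extends to a graded homomorphism from $\tilde\fu$ onto the free class-two algebra $Q\oplus\bigwedge^2Q$, placed in degrees $h$ and $2h$. This homomorphism kills $J$. Hence $\dim J=\gamma_c(\tilde\bu)-\binom{n_h-u_h}{2}$, and \eqref{eq:closed} follows again.

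It remains to pass from inclusion to equality, which we do by an analogue of P.~Hall's M\"obius inversion for $p$-groups. For graded subspaces $\fk\subseteq\fu$ of $M$, put
\[
\mu(\fk,\fu)=\prod_i(-1)^{b_i}q^{\binom{b_i}{2}},\qquad b_i=\dim\fu_i/\fk_i.
\]
We claim that, for every $\chi$ and every graded subspace $\fk$,
\begin{equation}\label{eq:mob}
\sum_{\fu\,:\ [\fu,\fu]\subseteq\fk\subseteq\fu\subseteq\fr}\mu(\fk,\fu)=
\begin{cases}1&\text{if }\fk=\fr,\\0&\text{otherwise.}\end{cases}
\end{equation}
Only the case $\fk\subsetneq\fr$ needs an argument. Let $i$ be maximal with $\fk_i\neq\fr_i$. All brackets involving $\fu_i$ lie in $\fr_{>i}=\fk_{>i}$. So, once the other components of $\fu$ are fixed, $\fu_i$ ranges over all spaces between $\fk_i$ and $\fr_i$. These terms cancel, because $\sum_b(-1)^bq^{\binom b2}\binom mb_q=0$ for $m>0$.

Now sum \eqref{eq:mob} over all $\chi$ and all $\fk$ with dimensions $k_1,\dots,k_h$, and take the sum over $\fu$ outermost. Each $\fu$ that occurs is a subalgebra. It admits $\prod_i\binom{u_i-\gamma_i(\bu)}{u_i-k_i}_q$ choices of $\fk$. With \eqref{eq:sub} and \eqref{eq:closed}, this gives \eqref{eq:g}.
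\end{proof}

The proof shows that each $e(\bu)$ in \eqref{eq:g} is a dimension, so that $g_{\bn,\bk}\in\Z[X]$. The lemma also gives
\begin{equation}\label{eq:loop}
g_{\bn,\bn}(X)=X^{n_c-\gamma_c(\bn)},
\end{equation}
since $\fr(\chi)=L$ if and only if $\chi$ vanishes on $[L,L]_c$.

\subsection{Splitting and linearisation}
Let $R$ be a local ring with maximal ideal $\mm$ in which $(c-1)!$ is a unit. Bars denote reduction modulo $\mm$.

\begin{defn}
A \emph{weighted Poisson algebra} is a polynomial $R$-algebra $S$ in finitely many variables, with weights in $[c-1]$, equipped with a Poisson bracket that lowers weights by $c$.
\end{defn}

Let $S_+$ be the ideal generated by the variables. The \emph{linear part} of an element of $S_+$ is its class in $S_+/S_+^2$. A family of homogeneous elements of $S_+$ is a system of variables for $S$ if and only if their linear parts form a basis. The constant term of $\{f,g\}$ depends only on the linear parts of $f$ and $g$. We call the resulting alternating form on $S_+/S_+^2$ the \emph{constant form}.

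There are two basic examples. The first is $\mathcal W_\rho=R[u_1,v_1,\dots,u_\rho,v_\rho]$, with $\{u_a,v_a\}=1$ and all other pairs of variables commuting. We allow any weights for which those of $u_a$ and $v_a$ add up to $c$. For the second, let $L$ be $c$-free over $R$ and $\chi\in L_c^*$, and put
\[
S(L,\chi)=\operatorname{Sym}(L)/(x-\chi(x)\mid x\in L_c)=\operatorname{Sym}(L_{<c}).
\]
The Poisson bracket is induced by the Lie bracket, and $L_i$ has weight $c-i$. The constant form is $B_\chi$ on $L_{<c}$.

The following is a graded form of Weinstein's splitting. The Taylor formula in its proof is the one familiar from enveloping algebras; cf.~\cite[Section~4.7]{Di}.

\begin{lem}\label{lem:weinstein}
Every weighted Poisson algebra is a tensor product $\mathcal W_\rho\otimes S'$ of weighted Poisson algebras, where the constant form of $S'$ has values in $\mm$.
\end{lem}

\begin{proof}
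Suppose that the constant form of $S$ is non-zero modulo $\mm$. After rescaling, there are variables $u,v$ with $\{u,v\}=1$. The derivations $D_1=\{\,\cdot\,,v\}$ and $D_2=\{u,\cdot\,\}$ commute and lower weights. They satisfy $D_1u=D_2v=1$ and $D_1v=D_2u=0$. For each of the other variables $y$, set
\[
y'=\sum_{a+b<c}\frac{(-u)^a(-v)^b}{a!\,b!}\,D_1^aD_2^b\,y.
\]
As $D_1^aD_2^by=0$ for $a+b\geq c$, the sums $D_1y'$ and $D_2y'$ telescope to zero. The element $y'$ is homogeneous and congruent to $y$ modulo $(u,v)$. So $u$, $v$ and the $y'$ form a system of variables, in which $D_1=\partial/\partial u$ and $D_2=\partial/\partial v$.

By the Jacobi identity, each bracket $\{y_1',y_2'\}$ is killed by $D_1$ and $D_2$. Its weight is less than $c$, and the positive integers less than $c$ are units. Hence it involves neither $u$ nor $v$. Thus $S=R[u,v]\otimes R[y']$ as Poisson algebras, and the lemma follows by induction on the number of variables.
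\end{proof}

We can now state the reduction on which our results depend.

\begin{prop}\label{pro:split}
Let $L$ be $c$-free of profile $\bn$ over $R$, let $\chi\in L_c^*$, and let $\bk$ be the profile of $\fr(\bar\chi)$. Let $H$ be the $c$-free $R$-algebra of profile $\bk$, and let $\iota:H\to L$ be a graded homomorphism such that $\bar\iota$ is an isomorphism onto $\fr(\bar\chi)$. Then there exists $\chi'\in\mm H_c^*$ such that
\begin{enumerate}
\item $S(L,\chi)\cong\mathcal W_{\rho(\bn,\bk)}\otimes S(H,\chi')$ as weighted Poisson algebras,
\item $\chi'(x)\equiv\chi(\iota x)\pmod{\mm^2}$ for all $x\in[H,H]_c$.
\end{enumerate}
\end{prop}

Such a homomorphism $\iota$ exists by Lemma~\ref{lem:sub}, on lifting generators.

\begin{proof}
Write $S=S(L,\chi)=\mathcal W_\rho\otimes S'$ as in Lemma~\ref{lem:weinstein}. Let $P\subseteq L_{<c}$ be the module of linear parts of elements of $S'_+$. It is the orthogonal complement of a unimodular summand of rank $2\rho$, and the constant form on it vanishes modulo $\mm$. Hence $\bar P=\fr(\bar\chi)_{<c}$ and $\rho=\rho(\bn,\bk)$.

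For each free generator $x$ of $H$ of degree $i<c$, choose $\Phi(x)\in S'$ of weight $c-i$ whose linear part is congruent to $\iota x$ modulo $\mm$. Send the generators of degree $c$ to zero. Since $S'$ has no elements of negative weight, these choices define a Lie homomorphism $\Phi:H\to S'$. It maps $H_i$ into weight $c-i$. In particular it maps $H_c$ to $R$, and we put $\chi'=\Phi|_{H_c}$.

We claim that the linear part of $\Phi(x)$ is congruent to $\iota x$ modulo $\mm$ for all $x\in H_{<c}$. By induction on the degree, it suffices to treat $x=[x_1,x_2]$ with $x_1,x_2$ homogeneous. Write $\Phi(x_a)=\lambda_a+Q_a$, with $\lambda_a\in L_{<c}$ and $Q_a\in S_+^2$. Then
\[
\Phi(x)=[\lambda_1,\lambda_2]+\{\lambda_1,Q_2\}+\{Q_1,\lambda_2\}+\{Q_1,Q_2\}.
\]
The last term lies in $S_+^2$. Since $\bar\lambda_1\in\fr(\bar\chi)$, the constant term of $\{\lambda_1,f\}$ lies in $\mm$ for every $f\in S_+$. The Leibniz rule then gives $\{\lambda_1,Q_2\}\in\mm S_++S_+^2$, and likewise for $\{Q_1,\lambda_2\}$. As $[\lambda_1,\lambda_2]\equiv\iota x$ modulo $\mm$, the claim follows.

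By Nakayama's lemma, $\Phi$ therefore maps a homogeneous basis of $H_{<c}$ to a system of variables of $S'$. So it induces an isomorphism $S(H,\chi')\to S'$, proving (1).

Finally, let $x=[x_1,x_2]$ have degree $c$, and write $\lambda_a=\iota x_a+\varepsilon_a$ with $\varepsilon_a\in\mm L$. Then
\[
\chi'(x)=\chi([\lambda_1,\lambda_2])=\chi(\iota x)+\chi([\iota x_1,\varepsilon_2])+\chi([\varepsilon_1,\iota x_2])+\chi([\varepsilon_1,\varepsilon_2]).
\]
We have $\chi([\iota x_a,L])\subseteq\mm$. Hence the first term on the right lies in $\mm$ and the other three lie in $\mm^2$. This proves (2) and shows that $\chi'\in\mm H_c^*$.
\end{proof}

Informally, over a field, where $\chi'=0$, the coadjoint orbits of $L$ above $\chi$ are the products of a fixed affine space with the coadjoint orbits of the $(c-1)$-free algebra $\fr(\chi)/L_c$.

\section{The case of finite fields}

In this section we prove part (1) of Theorem~\ref{thm:main}. The induction requires arbitrary profiles, and for later use we keep track of the profile of the radical.

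\begin{prop}\label{pro:field}
Let $L$ be $c$-free of profile $\bn$ over $\Fq$, with $p>c$. The number of $\omega\in L^*$ for which $\Rad\omega$ has profile $\bj$ is $q^{2\rho(\bn,\bj)}z_{\bn,\bj}(q)$. Consequently
\[
\zeta_{\exp L}(s)=\sum_\bj z_{\bn,\bj}(q)\,q^{-\rho(\bn,\bj)s}.
\]
\end{prop}

\begin{proof}
The second assertion follows from the first and \eqref{eq:orbit}. We prove the first by induction on $c$. Since $\Rad\omega\supseteq L_c$, we may assume that $j_c=n_c$. For $c=1$ both sides equal $q^{n_1}$.

Let $c\geq2$, and fix $\chi\in L_c^*$ with radical of profile $\bk$. The functionals $\omega$ extending $\chi$ are the $\Fq$-points of $S(L,\chi)$. The cotangent space at $\omega$ is $L/L_c$, and the Poisson bracket induces the form $B_\omega$ on it. The subspace $L_{\geq i}/L_c$ is spanned by the differentials of the elements of weight at most $c-i$. Both the form and this filtration are thus preserved by isomorphisms of weighted Poisson algebras.

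Apply Proposition~\ref{pro:split} with $R=\Fq$. It yields a bijection
\[
\{\omega\in L^*\mid\omega|_{L_c}=\chi\}\longrightarrow\Fq^{2\rho(\bn,\bk)}\times(H/H_c)^*,\qquad\omega\longmapsto(a,\omega'),
\]
such that $(\Rad\omega)/L_c$ and $\Rad\omega'$ are isomorphic as filtered vector spaces. Hence $\Rad\omega$ has profile $\bj$ if and only if $\Rad\omega'$ has profile $\bj^-$. The algebra $H/H_c$ is $(c-1)$-free of profile $\bk^-$. By induction and Lemma~\ref{lem:count}, the required number is
\[
\sum_{\bk\preceq\bn}g_{\bn,\bk}(q)\,q^{2\rho(\bn,\bk)+2\rho(\bk^-,\bj^-)}z_{\bk^-,\bj^-}(q).
\]
Since $k_c=j_c$, we have $\rho(\bn,\bk)+\rho(\bk^-,\bj^-)=\rho(\bn,\bj)$. Now use \eqref{eq:z}.
\end{proof}

\begin{exa}
For $(c,d)=(4,2)$ we have $\bw=(2,1,2,3)$. The profiles $\bk\preceq\bw$ are $\bw$, $(1,1,1,3)$ and $(0,1,0,3)$, and the values $g_{\bw,\bk}(q)$ are $1$, $q^2-1$ and $q^3-q^2$. The groups with profile $\bk^-$ are $F_{3,2}(\Fq)$, the Heisenberg group and $\Fq$, respectively. With $T=q^{-s}$ we obtain
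\begin{align*}
\zeta_{F_{4,2}(\Fq)}(s)&=q^2+(q^3-1)T+(q^2-1)T\bigl(q^2+(q-1)T\bigr)+(q^3-q^2)qT^2\\
&=q^2+(q^4+q^3-q^2-1)T+(q^4-q^2-q+1)T^2.
\end{align*}
\end{exa}

\section{The case of length two}

We now prove part (2) of Theorem~\ref{thm:main}. As is usual in length two, the problem reduces to the radicals over the residue field. These are $c$-free, so the previous section applies to them.

\begin{prop}\label{pro:two}
Let $L$ be $c$-free of profile $\bn$ over $\oo/\pp^2$. Then
\[
\zeta_{\exp L}(s)=\sum_{\bi,\bj}z_{\bn,\bj}(q)\,z_{\bj,\bi}(q)\,q^{-(2\rho(\bn,\bj)+\rho(\bj,\bi))s}.
\]
\end{prop}

\begin{proof}
Fix $\bar\omega\in\bar L^*$ with radical of profile $\bj$, and put $\rho=\rho(\bn,\bj)$. Let $H$ be $c$-free of profile $\bj$ over $\oo/\pp^2$. By Lemma~\ref{lem:sub} there is a filtered isomorphism $\bar H\to\Rad\bar\omega$. We lift it, on generators, to a homomorphism $\iota:H\to L$.

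Let $\omega\in L^*$ lift $\bar\omega$. On $[H,H]$ we have $\omega\circ\iota=\pi\eta$ for a unique $\eta\in[\bar H,\bar H]^*$. With respect to $B_\omega$, the module $L$ is the orthogonal sum of a unimodular summand of rank $2\rho$ and a summand $P$ with $\bar P=\Rad\bar\omega$. For $x,y\in P$, the value $B_\omega(x,y)$ does not change if $x$ and $y$ are altered by elements of $\pi L$. So we may compute it on $\iota(H)$, where it is given by $\pi B_\eta$. Hence
\[
|L:\Rad\omega|=q^{4\rho}\,|\bar H:\Rad\eta|,
\]
where $\Rad\eta$ is the radical of any extension of $\eta$ to $\bar H$.

Replacing $\omega$ by $\omega+\pi\tau$, with $\tau\in\bar L^*$, adds $\tau\circ\bar\iota$ to $\eta$. As $\bar\iota$ is injective, all $\eta$ occur equally often. Since $|\bar L^*|/|\bar H^*|=q^{2\rho}$, the lifts of $\bar\omega$ contribute
\[
q^{2\rho}\,q^{-4\rho-2\rho s}\,\zeta_{\exp\bar H}(s)
\]
to \eqref{eq:orbit}. We conclude by applying Proposition~\ref{pro:field} to $\bar L$ and to $\bar H$.
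\end{proof}

\section{The case of discrete valuation rings}

In this section we prove parts (3) and (4) of Theorem~\ref{thm:main}. For the first of these we apply Proposition~\ref{pro:split} to a whole residue class of central functionals at once.

\subsection{A recursion for central functionals}
Let $L$ be $c$-free of profile $\bn$ over $\oo$. For $N\in\N_0$ and $\chi\in L_c^*$, extended by zero on $L_{<c}$, set
\[
\|\chi\|_N=\bigl|L:\{x\in L\mid\chi([x,L])\subseteq\pp^N\}\bigr|^{1/2},\qquad
A_N(\bn)=\sum_{\chi\in L_c^*/\pp^NL_c^*}\|\chi\|_N^{-s}.
\]
Note that $\|\chi\|_N$ depends only on the restriction of $\chi$ to $[L,L]_c$ modulo $\pp^N$, and that $A_0(\bn)=1$.

\begin{lem}\label{lem:rec}
For $N\geq1$,
\[
A_N(\bn)=\sum_{\bk\preceq\bn}g_{\bn,\bk}(q)\,q^{-N\rho(\bn,\bk)s}A_{N-1}(\bk).
\]
\end{lem}

\begin{proof}
Fix $\chi_0\in L_c^*$, and let $\bk$ be the profile of $\fr(\bar\chi_0)$. Choose $\iota:H\to L$ over $\oo$ as in Proposition~\ref{pro:split}. It restricts to an isomorphism $H_c\to L_c$.

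Let $R=\oo[[\xi_1,\dots,\xi_{n_c}]]$, with maximal ideal $\mm$. Let $\xi\in L_c^*\otimes R$ be the functional with coordinates $\xi_i$ in some basis of $L_c^*$. Apply Proposition~\ref{pro:split} over $R$ to $\chi=\chi_0+\xi$. The values of $\chi'$ on the free generators of $H$ of degree $c$ do not affect the Poisson algebra $S(H,\chi')$, and we redefine them to be the values of $\xi\circ\iota$. Part (2) of the proposition now gives
\[
\chi'\equiv\xi\circ\iota\pmod{\pi R+\mm^2}\quad\text{on }H_c.
\]
So $\pi$ and the $n_c$ coordinates of $\chi'$ generate $\mm$. Thus $\xi\mapsto\chi'(\xi)$ is an invertible change of variables over $\oo$. In particular it induces a bijection
\[
\pp L_c^*/\pp^NL_c^*\longrightarrow\pp H_c^*/\pp^NH_c^*.
\]

Specialise $\xi$ to an element of $\pp L_c^*$, and write $\chi'(\xi)=\pi\chi''$. Compare the constant forms in part (1) of the proposition. They show that $B_{\chi_0+\xi}$ on $L_{<c}$ is the orthogonal sum of a unimodular form of rank $2\rho(\bn,\bk)$ and the form $\pi B_{\chi''}$ on $H_{<c}$. Hence
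\[
\|\chi_0+\xi\|_N=q^{N\rho(\bn,\bk)}\|\chi''\|_{N-1}.
\]
The residue class of $\chi_0$ therefore contributes $q^{-N\rho(\bn,\bk)s}A_{N-1}(\bk)$ to $A_N(\bn)$. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\begin{prop}\label{pro:central}
Part (3) of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $L$ have the Witt profile, and let $\psi\in\widehat{L_c}$, extended trivially on $L_{<c}$. Let $\omega\in\widehat L$ be any other extension. If $x\in\Rad\omega\cap L_{\geq i}$ has component $x_i$ in degree $i<c$, then $[x,y]=[x_i,y]$ for all $y\in L_{c-i}$, and so $x_i\in\Rad\psi$. Thus $\gr(\Rad\omega)\subseteq\Rad\psi$, and $|L:\Rad\omega|\geq|L:\Rad\psi|$. By the orbit method,
\begin{equation}\label{eq:min}
m(\psi)=|L:\Rad\psi|^{1/2}.
\end{equation}

For $N\geq1$, the characters $\psi$ that are trivial on $\pp^NL_c$ but not on $\pp^{N-1}L_c$ correspond to the $\chi\in L_c^*/\pp^NL_c^*$ with $\bar\chi\neq0$. By \eqref{eq:min}, $m(\psi)=\|\chi\|_N$. Since $L_c=[L,L]_c$, the condition $\bar\chi\neq0$ says that $\fr(\bar\chi)$ does not have profile $\bw$. Omitting this term in the first step and iterating Lemma~\ref{lem:rec}, we find that
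\[
\zeta^{\cen}_{c,d}(s)=1+\sum_{N\geq1}\ \sum_{\bw=\bk^{(0)}\succ\bk^{(1)}\succeq\dots\succeq\bk^{(N)}}\ \prod_{r=1}^Ng_{\bk^{(r-1)},\bk^{(r)}}(q)\,q^{-\rho(\bw,\bk^{(r)})s}.
\]
Here we have used the identity $\sum_r(N-r+1)\rho(\bk^{(r-1)},\bk^{(r)})=\sum_r\rho(\bw,\bk^{(r)})$. By \eqref{eq:loop}, each repetition of a profile $\bk$ in a chain contributes a factor $q^{w_c-\gamma_c(\bk)-\rho(\bw,\bk)s}$. Summing these geometric series gives the formula.
\end{proof}

\subsection{Class three}
In class three the central characters determine the whole representation zeta function.

\begin{prop}\label{pro:three}
Part (4) of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $L=L_1\oplus L_2\oplus L_3$ have the Witt profile, and put $A=L_2\oplus L_3$. Multiplying a character by a linear character translates its orbit by an element of $\widehat{L/A}$. So the classes counted by $\zeta^{\tw}_{3,d}$ correspond to the orbits of the group on $\widehat A$.

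Let $\omega=(\varphi,\psi)\in\widehat{L_2}\times\widehat{L_3}=\widehat A$, and put
\[
\Lambda_\psi=\{x\in L_1\mid\psi([x,L_2])=1\}.
\]
This is an $\oo$-lattice, and $|L_1:\Lambda_\psi|=m(\psi)$ by \eqref{eq:min}. The group acts on $\omega$ by multiplying $\varphi$ by the characters $\psi([x,\cdot\,])$, with $x\in L_1$. So the orbit of $\omega$ has $m(\psi)$ elements.

For the form $\omega([\,\cdot\,,\cdot\,])$ on $L$, the subgroup $A$ is isotropic and $A^\perp=\Lambda_\psi\oplus A$. The induced form on $A^\perp/A=\Lambda_\psi$ is $\varphi([\,\cdot\,,\cdot\,])$. If $\Lambda'$ is its radical, then
\[
|L:\Rad\omega|=m(\psi)^2\,|\Lambda_\psi:\Lambda'|.
\]
The ring $\Lambda_\psi\oplus[\Lambda_\psi,\Lambda_\psi]$, viewed in $L/L_3$, is free of class two on $d$ generators. Each character of $[\Lambda_\psi,\Lambda_\psi]$ has $|L_2:[\Lambda_\psi,\Lambda_\psi]|=m(\psi)^{d-1}$ extensions $\varphi$ to $L_2$. Summing over $\varphi$, we obtain
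\[
\zeta^{\tw}_{3,d}(s)=\sum_\psi m(\psi)^{-1-s}\,m(\psi)^{d-1}\,\zeta^{\tw}_{2,d}(s)=\zeta^{\tw}_{2,d}(s)\,\zeta^{\cen}_{3,d}(s-d+2).
\]

For the second formula we count the pairs $(\psi,\Lambda)$, where $\Lambda\subseteq\Lambda_\psi$ is a sublattice of finite index. The sublattices of $\oo^d$ are enumerated by $\prod_{r=1}^d(1-q^{r-1-s})^{-1}$. Therefore
\begin{equation}\label{eq:lattices}
\frac{\zeta^{\cen}_{3,d}(s)}{\prod_{r=1}^d(1-q^{r-1-s})}=\sum_{\Lambda\subseteq L_1}|L_3:[\Lambda,L_2]|\,|L_1:\Lambda|^{-s}.
\end{equation}

Choose a basis $x_1,\dots,x_d$ of $L_1$ such that $\Lambda=\bigoplus\pp^{\lambda_i}x_i$, where $\lambda_1\geq\dots\geq\lambda_d\geq\lambda_{d+1}=0$. Put $\delta_r=\lambda_r-\lambda_{r+1}$, and decompose $L_3$ by multidegree. For $i\neq j$, the line spanned by $[x_i,[x_i,x_j]]$ contributes $\lambda_i$ to the length of $L_3/[\Lambda,L_2]$. For $i<j<k$, the component involving $x_i,x_j,x_k$ has rank two. It is spanned by the three terms of the Jacobi identity, and contributes $\lambda_j+\lambda_k$. The total length is thus $\sum_r\delta_re_r$, where
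\[
e_r=r(d-1)+\binom r2(d-r)+2\binom r3=d\binom{r+1}2-\binom{r+2}3.
\]

It is well known (cf.~\cite{Vo}) that the number of lattices with given $\lambda$ is
\[
q^{\sum_r\delta_rr(d-r)}\sum_{\sigma\in S_d,\ D(\sigma)\subseteq I}q^{-\ell(\sigma)},\qquad\text{where }I=\{r\in[d-1]\mid\delta_r>0\}.
\]
We have $a_r=r(d-r)+e_r$ and $|L_1:\Lambda|=q^{\sum_rr\delta_r}$. For fixed $\sigma$, we sum over the $\delta\in\N_0^d$ with $\delta_r>0$ for all $r\in D(\sigma)$. The right-hand side of \eqref{eq:lattices} becomes
\[
\frac{\sum_{\sigma\in S_d}q^{-\ell(\sigma)}\prod_{r\in D(\sigma)}q^{a_r-rs}}{\prod_{r=1}^d(1-q^{a_r-rs})},
\]
as required.
\end{proof}

\begin{exa}
For $d=2$ we have $a_1=a_2=2$, and we recover the known formula
\[
\zeta^{\tw}_{3,2}(s)=\frac{(1-q^{-s})^2}{(1-q^{1-s})(1-q^{2-s})}.
\]
\end{exa}

\begin{rem}\label{rem:open}
Over $\oo$, the radical of a central character is a subalgebra of finite index, and it need not be $c$-free. This is why the induction of Proposition~\ref{pro:field} does not compute $\zeta^{\tw}_{c,d}$ for $c\geq4$. In class three the difficulty does not arise, because every lattice in $L_1$ generates a free algebra of class two modulo $L_3$.
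\end{rem}

\begin{thebibliography}{99}

\bibitem{BC} F.~Brenti and A.~Carnevale, \emph{Proof of a conjecture of Klopsch--Voll on Weyl groups of type $A$}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{CR} A.~Carnevale and T.~Rossmann, \emph{Linear relations with disjoint supports and average sizes of kernels}, arXiv:2009.00937.

\bibitem{Di} J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem{dSL} M.~du Sautoy and S.~Lee, \emph{Non-PORC ideal counting in two-generator free nilpotent Lie rings}, arXiv:2611.37339.

\bibitem{GS} J.~Gonz\'alez-S\'anchez, \emph{Kirillov's orbit method for $p$-groups and pro-$p$ groups}, Comm. Algebra \textbf{37} (2009).

\bibitem{GSS} F.~J.~Grunewald, D.~Segal and G.~C.~Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988).

\bibitem{Ig} J.~Igusa, \emph{An introduction to the theory of local zeta functions}, Amer. Math. Soc., 2000.

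\bibitem{IM} N.~Ito and A.~Mann, \emph{Counting classes and characters of groups of prime exponent}, Israel J. Math. \textbf{156} (2006).

\bibitem{La} A.~Landesman, \emph{Proof of Stasinski and Voll's hyperoctahedral group conjecture}, arXiv:1408.7105.

\bibitem{Le} G.~I.~Lehrer, \emph{Discrete series and the unipotent subgroup}, Compositio Math. \textbf{28} (1974).

\bibitem{OV} E.~A.~O'Brien and C.~Voll, \emph{Enumerating classes and characters of $p$-groups}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Ro} T.~Rossmann, \emph{Computing local zeta functions of groups, algebras, and modules}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{SV1} A.~Stasinski and C.~Voll, \emph{Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type $B$}, Amer. J. Math. \textbf{136} (2014).

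\bibitem{SV2} A.~Stasinski and C.~Voll, \emph{A new statistic on the hyperoctahedral groups}, Electron. J. Combin. \textbf{20} (2013).

\bibitem{Vo} C.~Voll, \emph{Functional equations for zeta functions of groups and rings}, Ann. of Math. (2) \textbf{172} (2010).

\bibitem{We} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983).

\end{thebibliography}

\end{document}
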